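\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Finite Matrices and Divergent Lieb-Thirring Sums]{Sum Rules for Finite Matrices and Zlato\v{s}'s Theorem on Divergent Lieb-Thirring Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Jacobi matrices with $a_n-1\in\ell^3$ and $b_n\to0$, Zlato\v{s} found an explicit series in the matrix elements whose divergence forces
\[
\sum_j(|E_j|-2)^{5/2}=\infty
\quad\text{or}\quad
\int_{-2}^2\ln(\mu'(x))(4-x^2)^{3/2}\,dx=-\infty,
\]
and whose manner of divergence tells which. We give a short, self-contained proof. It rests on one Fourier series and the convexity of one function, applied to finite matrices. It needs no step-by-step sum rules, $m$-functions, Jost functions, or semicontinuity of the entropy.
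\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Let
\[
J\equiv\begin{pmatrix}
b_1 & a_1 & 0 & \dots \\
a_1 & b_2 & a_2 & \dots \\
0 & a_2 & b_3 & \dots \\
\dots & \dots & \dots & \dots
\end{pmatrix}
\]
act on $\ell^2(\{1,2,\dots\})$, where $a_n>0$ and $b_n\in\bbR$. We always assume $a_n\to1$ and $b_n\to0$, so the essential spectrum of $J$ is $[-2,2]$. Write $E_j$ for the eigenvalues outside this interval, $\mu$ for the spectral measure of $\delta_1$, and $\mu'$ for the density of the a.c.~part of $\mu$. With $\partial a_n\equiv a_{n+1}-a_n$ and $\partial b_n\equiv b_{n+1}-b_n$, put
\[
r_n\equiv b_n^4-2(\partial b_n)^2-8(\partial a_n)^2+4(a_n^2-1)(b_n^2+b_nb_{n+1}+b_{n+1}^2).
\]
We say that a series \emph{does not exist} if its partial sums have no limit in $[-\infty,\infty]$. Our aim is a simple proof of the main theorem of \cite{Z}.

\begin{theorem}[Zlato\v{s}] \label{T.1}
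Let $a_n-1\in\ell^3$ and $b_n\to0$.
\begin{enumerate}
\item[(i)] If $\sum_n r_n$ equals $\infty$ or does not exist, then
\[
\sum_j(|E_j|-2)^{5/2}=\infty.
\]
\item[(ii)] If $\sum_n r_n$ equals $-\infty$ or does not exist, then
\[
\int_{-2}^2\ln(\mu'(x))(4-x^2)^{3/2}\,dx=-\infty.
\]
\end{enumerate}
\end{theorem}

{\it Remark.} As noted in \cite{Z}, the $\ell^3$ hypothesis can be dropped at the price of a more complicated series. Our proof covers this too: it suffices to replace $r_n$ by the $\rho_n$ of \eqref{2.3}.
\smallskip

For completeness we also recover the other theorem highlighted in the introduction of \cite{Z}, where the ``only if'' half is credited to Kupin.

\begin{theorem} \label{T.2}
Let $a_n-1,b_n\in\ell^3$. Then $\partial a_n,\partial b_n\in\ell^2$ if and only if the integral in Theorem \ref{T.1}(ii) is finite.
\end{theorem}

The proof of Theorem \ref{T.1} in \cite{Z} follows the method of Killip and Simon \cite{KS} and Simon and Zlato\v{s} \cite{SZ}. It starts from step-by-step sum rules, which require a factorization of the $m$-function and control of its boundary values. It then passes to the limit along two different approximations, using semicontinuity of the entropy and a convergence theorem for eigenvalue sums along each. The general sum rules of \cite{NPVY} and the large deviation method of \cite{GNR,BSZ} concern the case where the integral and the eigenvalue sum enter with the same sign. In Theorem \ref{T.1} they compete.

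We avoid these tools by proving less along the way. We show that the eigenvalue sum of the $n\times n$ corner of $J$, minus the $n^{\rm th}$ partial sum of the series, is increasing in $n$ up to errors that tend to zero. It therefore has a limit. The exact sum rule of \cite{Z} evaluates this limit, but Theorem \ref{T.1} needs only an upper bound, and that follows from $\ln t\le t$.

The ingredients are known. The weight $\nu$, the polynomial $Q$, and the function $F$ below are those of \cite{Z}, up to normalization. Eigenvalue functions of this type are interpreted through logarithmic potentials in \cite{GNR,BSZ}. Determinants of truncations appear in \cite{NPVY}, as does a monotonicity property of partial sums in the same-sign case. Our average over a phase is the Thouless formula \cite{T} for a periodic matrix, combined with nonnegativity of the Lyapunov exponent. The convexity inequality is Klein's, and the upper bound is the easy half of the classical argument for Szeg\H{o}'s theorem. What we add is the combination of the phase average with Klein's inequality, which takes the place of the limiting arguments of \cite{Z}.

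Section \ref{s2} proves a sum rule for finite matrices and lets their size grow (Theorem \ref{T.5}). Section \ref{s3} deduces Theorems \ref{T.1} and \ref{T.2}.

\section{Sum Rules for Finite Matrices} \label{s2}

Let $d\nu(x)\equiv\frac4\pi(4-x^2)^{3/2}\,dx$ on $[-2,2]$, a measure of total mass $24$, and let
\[
Q(\lambda)\equiv\lambda^4-12\lambda^2+18,\qquad
F(\lambda)\equiv4\int_0^{|\lambda|}(y^2-4)_+^{3/2}\,dy.
\]
The function $F$ is even, convex, and $C^1$. It vanishes on $[-2,2]$, and $F(\lambda)\sim\frac{64}5(|\lambda|-2)^{5/2}$ as $|\lambda|\downarrow2$.

\begin{lemma} \label{L.3}
Every finite Hermitian matrix $H$ satisfies
\begin{equation} \label{2.1}
\Tr F(H)=\Tr Q(H)+\int\ln|\det(x-H)|\,d\nu(x).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are sums over the eigenvalues, so we may take $H=\lambda\in\bbR$. Write $\lambda=\beta+\beta^{-1}$ with $|\beta|\ge1$; then $\beta$ is either unimodular or real. From $\lambda-2\cos\theta=\beta(1-\beta^{-1}e^{i\theta})(1-\beta^{-1}e^{-i\theta})$ we get the Fourier series
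\begin{equation} \label{2.2}
\ln|\lambda-2\cos\theta|=\ln|\beta|-\sum_{k=1}^\infty\frac2k\Rea(\beta^{-k})\cos k\theta
\end{equation}
in $L^2(0,\pi)$. The substitution $x=2\cos\theta$ turns $d\nu$ into $\frac8\pi(3-4\cos2\theta+\cos4\theta)\,d\theta$. Hence
\[
\int\ln|\lambda-x|\,d\nu(x)=24\ln|\beta|+\Rea(16\beta^{-2}-2\beta^{-4}).
\]
Add $Q(\lambda)=\beta^4+\beta^{-4}-8(\beta^2+\beta^{-2})$. If $|\beta|=1$, the result is $0=F(\lambda)$. If $|\beta|=e^t>1$, it is
\[
24t-16\sinh2t+2\sinh4t=64\int_0^t\sinh^4s\,ds=F(\lambda),
\]
where the last step uses $y=2\cosh s$.
\end{proof}

We apply \eqref{2.1} to two kinds of matrices. The first is the upper left $n\times n$ corner $J_n$ of $J$. The second is a block of $J$ closed up into a cycle. For $m\ge0$, $n\ge m+5$, and $\varphi\in[0,\pi]$, let
\[
H_{m,n}(\varphi)\equiv\begin{pmatrix}
b_{m+1} & a_{m+1} & & a_ne^{-i\varphi}\\
a_{m+1} & \ddots & \ddots & \\
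 & \ddots & \ddots & a_{n-1}\\
a_ne^{i\varphi} & & a_{n-1} & b_n
\end{pmatrix}
\]
and $A_{m,n}\equiv a_{m+1}\cdots a_n$. With $G(a)\equiv6a^4-24a^2+18+24\ln a$, put
\begin{equation} \label{2.3}
\begin{split}
\rho_j\equiv{}&b_j^4-2(\partial b_j)^2-2(a_{j+1}^2-a_j^2)^2\\
&+4(a_j^2-1)(b_j^2+b_jb_{j+1}+b_{j+1}^2)+G(a_j)
\end{split}
\end{equation}
and $S_n\equiv\sum_{j=1}^n\rho_j$. In the rest of this section, $o(1)$ denotes a quantity that tends to $0$ as $m\to\infty$, uniformly in $n$ and $\varphi$, and $O(1)$ one that is bounded in $n$.

\begin{lemma} \label{L.4}
We have
\begin{align}
\Tr Q(H_{m,n}(\varphi))+24\ln A_{m,n}&=S_n-S_m+o(1), \label{2.4}\\
\Tr Q(J_n)+24\ln A_{0,n}&=S_n+O(1). \label{2.5}
\end{align}
\end{lemma}

\begin{proof}
Let $H\equiv H_{m,n}(\varphi)$. All sums below run over $m<j\le n$, with indices read modulo $n-m$. The entries of $H^2$ at $(j,j)$, $(j,j+1)$, and $(j,j+2)$ have moduli $a_{j-1}^2+b_j^2+a_j^2$, $a_j|b_j+b_{j+1}|$, and $a_ja_{j+1}$. Apart from these and their conjugates, all entries vanish. Since $\Tr H^4$ is the sum of the squared moduli of the entries of $H^2$,
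\begin{align*}
\Tr H^2&=\sum\big[b_j^2+2a_j^2\big],\\
\Tr H^4&=\sum\big[b_j^4+2a_j^4+4a_j^2a_{j+1}^2+4a_j^2(b_j^2+b_jb_{j+1}+b_{j+1}^2)\big].
\end{align*}
On a cycle we also have
\begin{align*}
\sum4a_j^2a_{j+1}^2&=\sum\big[4a_j^4-2(a_{j+1}^2-a_j^2)^2\big],\\
\sum4(b_j^2+b_jb_{j+1}+b_{j+1}^2)&=\sum\big[12b_j^2-2(\partial b_j)^2\big].
\end{align*}
So the left side of \eqref{2.4} is exactly $\sum\rho_j$, read cyclically. The cyclic reading affects only $\rho_n$. Both versions of $\rho_n$ are $o(1)$, because \eqref{2.3} is continuous and vanishes when the $a$'s are $1$ and the $b$'s are $0$. This proves \eqref{2.4}.

For $m=0$ both versions of $\rho_n$ are $O(1)$. Replacing $a_n$ by $0$ turns $H_{0,n}(\varphi)$ into $J_n$ and changes the two traces above by $O(1)$. This proves \eqref{2.5}.
\end{proof}

Now let $\calE_n\equiv\Tr F(J_n)$ and $D_n\equiv\calE_n-S_n$.

\begin{theorem} \label{T.5}
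Let $a_n\to1$ and $b_n\to0$.
\begin{enumerate}
\item[(i)] $\calE_n$ converges to $\sum_jF(E_j)\in[0,\infty]$.
\item[(ii)] $D_n$ converges to some $D\in(-\infty,\infty]$.
\item[(iii)] If $\int\ln(\mu')\,d\nu>-\infty$, then $D<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Finitely supported vectors are dense in $\ell^2$. So by the min-max principle, the $k^{\rm th}$ largest eigenvalue of $J_n$ increases with $n$ to the $k^{\rm th}$ largest eigenvalue of $J$ above $2$, or to $2$ if there is no such eigenvalue. The same holds for $-J$. The claim follows by monotone convergence.

\smallskip
(ii) Fix $m\ge1$ and $n\ge m+5$. We show that for a suitable $\varphi$, the matrix $H\equiv H_{m,n}(\varphi)$ satisfies
\begin{equation} \label{2.6}
S_n-S_m-o(1)\le\Tr F(H)\le\calE_n-\calE_m+o(1).
\end{equation}

In the expansion of $\det(x-H)$ over permutations, a term depends on $\varphi$ only if it contains exactly one of the entries $a_ne^{\pm i\varphi}$. The only such nonzero terms come from the two cyclic shifts, and they equal $-A_{m,n}e^{\pm i\varphi}$. Thus
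\[
\det(x-H)=A_{m,n}\big(\Delta(x)-2\cos\varphi\big),
\]
where $\Delta$ is a real polynomial independent of $\varphi$. The constant term in \eqref{2.2} is nonnegative, so for each real $x$ the average of $\ln|\det(x-H)|$ over $\varphi\in[0,\pi]$ is at least $\ln A_{m,n}$. Integrate with respect to $\nu$ and exchange the integrals, which is allowed because the integrand is bounded above. We find a $\varphi$ for which
\[
\int\ln|\det(x-H)|\,d\nu(x)\ge24\ln A_{m,n}.
\]
By \eqref{2.1} and \eqref{2.4}, this gives the first inequality in \eqref{2.6}.

For the second, let $X,Y$ be Hermitian matrices of the same size, with eigenvalues $x_k,y_l$ and orthonormal eigenvectors $u_k,v_l$. Multiplying $F(x_k)\ge F(y_l)+F'(y_l)(x_k-y_l)$ by $|\langle u_k,v_l\rangle|^2$ and summing over $k,l$ gives Klein's inequality
\[
\Tr F(X)\ge\Tr F(Y)+\Tr\big(F'(Y)(X-Y)\big).
\]
Take $X=J_n$ and $Y=J_m\oplus H$. Then $X-Y$ has four nonzero entries. The two at $(m,m+1)$ and $(m+1,m)$ do not contribute to the last trace, because $F'(Y)$ is block diagonal. The other two are at the corners of $H$ and have modulus $a_n$. Hence
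\[
\calE_n\ge\calE_m+\Tr F(H)-2a_nF'(\|H\|).
\]
The last term is $o(1)$, since $\|H\|\le\sup_{j>m}|b_j|+2\sup_{j>m}a_j=2+o(1)$ and $F'(2)=0$. This proves \eqref{2.6}.

By \eqref{2.6} there are $\eps_m\to0$ such that $D_n\ge D_m-\eps_m$ whenever $n\ge m+5$. So $\liminf_nD_n\ge D_m-\eps_m>-\infty$, and letting $m\to\infty$ gives $\liminf_nD_n\ge\limsup_mD_m$.

\smallskip
(iii) The polynomials $p_n(x)\equiv\det(x-J_n)/A_{0,n}$, with $p_0\equiv1$ and $p_{-1}\equiv0$, obey $xp_{n-1}=a_np_n+b_np_{n-1}+a_{n-1}p_{n-2}$. Therefore $p_n(J)\delta_1=\delta_{n+1}$ and $\int p_n^2\,d\mu=1$. By \eqref{2.1} and \eqref{2.5},
\begin{equation} \label{2.7}
D_n=\int\ln|p_n|\,d\nu+O(1).
\end{equation}
Since $\ln t\le t$ and the density of $\nu$ is at most $32/\pi$,
\[
2\int\ln|p_n|\,d\nu+\int\ln(\mu')\,d\nu\le\int p_n^2\,\mu'\,d\nu\le\frac{32}\pi.
\]
So $D_n$ is bounded above when $\int\ln(\mu')\,d\nu>-\infty$.
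\end{proof}

\section{Consequences for the Spectrum} \label{s3}

\begin{proof}[Proof of Theorem \ref{T.1}]
We have $G(1)=0$ and $G'(a)=24(a^2-1)^2/a$, so $G(a_n)=O(|a_n-1|^3)$. Therefore
\begin{align*}
\rho_n-r_n&=G(a_n)-2(\partial a_n)^2\big[(a_n+a_{n+1})^2-4\big]\\
&=O\big(|a_n-1|^3+|a_{n+1}-1|^3\big)
\end{align*}
is summable. This is the only use of $a_n-1\in\ell^3$. It remains to prove the theorem with $\rho_n$ in place of $r_n$. The partial sums are then $S_n=\calE_n-D_n$, and we argue by contraposition.

(i) If $\sum_j(|E_j|-2)^{5/2}<\infty$, then $\calE_n$ has a finite limit by Theorem \ref{T.5}(i). By Theorem \ref{T.5}(ii), $S_n$ has a limit in $[-\infty,\infty)$.

(ii) If the integral is not $-\infty$, then $D_n$ has a finite limit by Theorem \ref{T.5}(ii) and (iii). By Theorem \ref{T.5}(i), $S_n$ has a limit in $(-\infty,\infty]$.
\end{proof}

The proof of the main theorem is now complete. The results quoted below serve only for the ``only if'' half of Theorem \ref{T.2}.

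\begin{proof}[Proof of Theorem \ref{T.2}]
By H\"older's inequality, $r_n+2(\partial b_n)^2+8(\partial a_n)^2$ is summable. If $\partial a_n\notin\ell^2$ or $\partial b_n\notin\ell^2$, then $\sum_nr_n=-\infty$ and Theorem \ref{T.1}(ii) applies.

Suppose instead that $\partial a_n,\partial b_n\in\ell^2$. Then $S_n$ is bounded. So is $\calE_n$, by the inequality $\sum_j(|E_j|-2)^{5/2}\le C\sum_n(|a_n-1|^3+|b_n|^3)$ of \cite{HS}. By \eqref{2.7}, $\int\ln|p_n|\,d\nu$ is bounded. We now use three known facts.
\begin{enumerate}
\item[(a)] The measures $\mu_n$ on $\bbR$ with densities $\mu_n'\equiv[\pi(a_n^2p_n^2+p_{n-1}^2)]^{-1}$ converge weakly to $\mu$ \cite[Theorem 2.1]{S}.
\item[(b)] Weak convergence implies $\int\ln(\mu')\,d\nu\ge\limsup_n\int\ln(\mu_n')\,d\nu$. (Apply \cite[Corollary 5.3]{KS} after multiplying the measures by a continuous, compactly supported cutoff equal to $1$ on $[-2,2]$.)
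\item[(c)] A finite sum $g(x)=\sum_kw_k/(x-\lambda_k)$ with $\lambda_k\in\bbR$, $w_k\ge0$, and $\sum_kw_k=1$ has the same distribution as $1/x$ with respect to Lebesgue measure on $\bbR$ \cite{B}.
\end{enumerate}
By Cramer's rule, $g_n\equiv p_{n-1}/(a_np_n)=\langle\delta_n,(x-J_n)^{-1}\delta_n\rangle$. So (c) gives $\int_\bbR\ln(1+g_n^2)\,dx=\int_\bbR\ln(1+x^{-2})\,dx=2\pi$. Hence
\[
-\int\ln(\mu_n')\,d\nu=24\ln(\pi a_n^2)+2\int\ln|p_n|\,d\nu+\int\ln(1+g_n^2)\,d\nu
\]
is bounded, and (a) and (b) yield $\int\ln(\mu')\,d\nu>-\infty$.
\end{proof}

\end{document}
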